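\documentclass[11pt]{elsarticle}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{lemmaA}{Lemma A}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ring}{\mathcal{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\pd}[2]{\frac{\p #1}{\p #2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{d_V}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\begin{frontmatter}

\title{The inverse problem of the calculus of variations for nondegenerate systems of partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the local inverse multiplier problem for determined systems of PDEs with nondegenerate symbol. The systems may be fully nonlinear and of any order, with any number of unknowns and any number $n \ge 2$ of independent variables. The multipliers are parallel sections of a connection constructed from the equations, and at generic points they are found by a finite curvature calculation. For $n \ge 3$, under a condition on the symbol which every elliptic system satisfies, a nonlinear system is variational if and only if its linearization along a single generic formal solution is variational. Three examples illustrate the results and the role of the hypotheses.
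\end{abstract}

\end{frontmatter}


\section{Introduction}

The inverse multiplier problem asks whether a system of differential equations becomes a system of Euler--Lagrange equations when multiplied by an invertible matrix of functions and, if so, in how many ways. Douglas~\cite{Dou41} answered the question for a pair of second order ODEs. Much of the later work on larger systems is phrased in terms of a non-linear connection and its Jacobi endomorphism~\cite{AnTh92,DoPr16,Sar82}. With this problem among their motivations, Saunders, Rossi and Prince~\cite{SRP} extended those objects to overdetermined PDEs of connection type, and pointed out that field equations may be viewed as families of such systems. Here we use a connection and its curvature to solve the multiplier problem for the field equations themselves.

Previous solutions for PDEs concern special classes. Anderson and Duchamp~\cite{AnDu84} showed that a single quasilinear second order equation with nondegenerate symbol is variational exactly when a certain $1$-form is closed. There are also criteria for a single hyperbolic equation in the plane~\cite{Jur97} and a single Monge--Amp\`ere equation~\cite{BGG03}. For systems, Henneaux~\cite{Hen84} studied uniqueness of the Lagrangian for equations of harmonic map type, and Biesecker~\cite{Bie09}, whose work is the closest to ours, gave a complete solution for $u_{xy} = f(x,y,u,u_x,u_y)$. In another direction, a conserved presymplectic current on any system gives rise to a Lagrangian~\cite{BHL10,Kha13}, but its Euler--Lagrange equations may be weaker than the given ones. Khavkine~\cite{Kha13} left open the search for conditions on the symbol which would ensure equivalence. We know of no earlier solution for general systems, even quasilinear ones of second order.

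We consider $m$ smooth equations of order $k$ for $m$ functions of $n \ge 2$ variables, and impose conditions only on the principal symbol $A(\xi)$. The symbol is \emph{nondegenerate} if $\det A$ is not identically zero and no subsystem has a symbol which can be written in fewer than $n$ variables. We show that the multipliers are then the parallel sections of an explicit connection which satisfy explicit linear constraints. They depend on at most $\tfrac12 m(m+1)$ constants, and on a dense open set their existence is decided by differentiation and linear algebra (Theorem~\ref{Tconn}).

The main result goes further. The symbol is \emph{strongly nondegenerate} if no nonconstant factor of $\det A$ can be written in fewer than $n$ variables. This holds for every elliptic system with $n \ge 3$, and for wave maps, Dirac equations and isotropic elastic waves in those dimensions. For such systems we prove that \emph{the multipliers of the nonlinear system correspond bijectively to the formal multipliers of its linearization along any one formal solution in a dense open set} (Theorem~\ref{Tmain}). The reason is that the Helmholtz condition which makes the ODE problem difficult becomes a consequence of the others (Theorem~\ref{Tauto}). When $\det A$ is also irreducible, allowing differential operators as multipliers and Lagrangians of arbitrary order produces no further variational systems (Theorem~\ref{Top}).

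Two ingredients come from the theory of Vinogradov's $\mathcal C$-spectral sequence~\cite{Vin84}. Lemma~\ref{Lflat} is a form of Marvan's theorem on the absence of zero-curvature representations in more than two variables~\cite{Mar93}. The lemma in the Appendix is a version of the symbol argument behind Gessler's vanishing theorem~\cite{Ges97}, which makes presymplectic structures automatically closed. We prove both in the form needed. Those theorems concern the equation manifold only, and an essential step here is to obtain the Helmholtz conditions away from it. Our results are local, and do not cover ODEs, parabolic equations, or gauge theories before the gauge is fixed.

We begin with the ODE case, since it shows which condition has to be overcome.


\section{The multiplier problem for second order ODEs}

Take a system $\ddot y = F(t,y,\dot y)$, where $y$ is a column of $m$ functions, and let $D$ denote differentiation along its solutions. The linearized operator may be written as
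\[
\ell = (D + \Gamma)^2 + \Phi \, , \qquad \Gamma = -\tfrac12 \pd{F}{\dot y} \, , \qquad \Phi = -\pd{F}{y} - D\Gamma - \Gamma^2 \, ,
\]
where $\Gamma$ is the matrix of the non-linear connection and $\Phi$ is the Jacobi endomorphism. The expression $g(\ddot y - F)$, with $g = g(t,y,\dot y)$, is locally an Euler--Lagrange expression precisely when~\cite{Sar82}
\begin{gather}
g = g^\top , \qquad Dg = g\Gamma + \Gamma^\top g \, , \qquad g\Phi = \Phi^\top g \, , \label{Ethree} \\
\pd{g_{\sigma\nu}}{\dot y^\rho} = \pd{g_{\sigma\rho}}{\dot y^\nu} \, . \label{Efourth}
\end{gather}
Conditions~\eqref{Ethree} say that $g\ell$ is formally self-adjoint along every solution, and may be analysed one solution at a time. Condition~\eqref{Efourth} compares different solutions. It is independent of~\eqref{Ethree}, and it turns the problem into an overdetermined system of PDEs which need not be of finite type.

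With several independent variables two things change. The analogue of $Dg = g\Gamma + \Gamma^\top g$ prescribes every total derivative of $g$, and hence every partial derivative. In addition, for a suitable symbol, the analogue of~\eqref{Efourth} is redundant.


\section{Geometric structures for determined systems of PDEs}

Let $\pi : Y \to X$ be a fibred manifold with $\dim X = n \ge 2$ and fibre dimension $m$. We use jet coordinates $(x^i, y^\sigma_J)$, where $J = (J_1, \ldots, J_n)$ is a multi-index, and write $e_i$ for the unit multi-indices and $D_i$, $D_J$ for total derivatives. Functions are smooth and depend on finitely many coordinates. Neighbourhoods are products of intervals in finitely many coordinates, and are shrunk when necessary. A star denotes the formal adjoint.

A column $E$ of $m$ functions has the linearization $\ell_E = \sum_J (\p E / \p y_J) D_J$. We call $E$ \emph{variational} if it is locally the Euler--Lagrange expression of a Lagrangian. The classical Helmholtz theorem states that this happens if and only if
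\begin{equation}
\label{Ehelm}
\ell_E = \ell_E^* \, ,
\end{equation}
and a Lagrangian is then given by a quadrature~\cite[\S5.4]{Olv93}.

Now let $\Delta = 0$ be a system of $m$ equations of order $k \ge 1$, with zero set $\E \subset J^k\pi$, and fix $z_0 \in \E$. The system is \emph{variational near} $z_0$ if $M\Delta$ is variational for some invertible matrix $M$ of functions on a neighbourhood of $z_0$. We put
\[
A(\xi) = \sum_{|J| = k} \pd{\Delta}{y_J} \, \xi^J , \qquad p(\xi) = \det A(\xi) \, ,
\]
and assume that the system is \emph{determined}, meaning that $p$ is not the zero polynomial at $z_0$. After a linear change of the $x^i$ we have $p(dt) \ne 0$, where $t = x^n$. By the implicit function theorem we may then multiply $\Delta$ by an invertible matrix to obtain
\begin{equation}
\label{Enormal}
\Delta = y_{ke_n} - F \, , \qquad A(dt) = I \, ,
\end{equation}
with $F$ independent of $y_{ke_n}$. We use this form in all the proofs.

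Call a function \emph{parametric} if it depends only on $x$ and the $y_J$ with $J_n < k$. These variables, together with the functions $\Delta_K = D_K \Delta$, are coordinates on the infinite jet manifold, as one sees by induction on $K_n$. The equations $\Delta_K = 0$ define the manifold $\E^\infty$ of formal solutions, whose image in $J^r\pi$ we denote by $\E^r$. We identify functions on $\E^\infty$ with parametric functions. If $f$ is parametric then so is $D_a f$ for $a < n$, whereas
\begin{equation}
\label{EDt}
D_t f = f_0 + \sum_{K_n = 0} \pd{f}{y_{K + (k-1)e_n}} \, \Delta_K
\end{equation}
with $f_0$ parametric. The total derivatives therefore preserve the ring $\Ring$ of polynomials in the $\Delta_K$ with parametric coefficients, and also its ideal $\I$ generated by the $\Delta_K$. In particular they restrict to $\E^\infty$, and we write $\ell$ for the restriction of $\ell_\Delta$.

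\begin{lemma}
\label{Lform}
Every variational expression $E$ of order at most $k$ which vanishes on $\E$ has the form $g\Delta$ for a unique parametric matrix $g$, of order at most $k$.
\end{lemma}
\begin{proof}
In the coefficient of $D_t^{k-1}$ in~\eqref{Ehelm}, the variables $y_{(k+1)e_n}$ occur only through $k D_t (\p E / \p y_{ke_n})^\top$. Hence $E$ is affine in $y_{ke_n}$, and it vanishes when $y_{ke_n} = F$.
\end{proof}

We shall accordingly use the word \emph{multiplier} for a parametric matrix $g$ of order at most $k$, invertible or not, such that $g\Delta$ is variational. If $M\Delta = g\Delta$ then $M = g$ on $\E$, so the system is variational exactly when it has an invertible multiplier. For a given $g$, condition~\eqref{Ehelm} is polynomial in the coordinates of order greater than $k$, so it is enough to verify it near one formal solution lying over the point of $\E$ in question.

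A \emph{symmetrizer} is a matrix $g$ of functions on an open subset of $\E^\infty$, of any finite order, such that
\begin{equation}
\label{Esymm}
g\ell = (g\ell)^* .
\end{equation}
This is the analogue of~\eqref{Ethree}. Every multiplier is a symmetrizer, because $\ell_{g\Delta}$ restricts to $g\ell$.

It remains to specify the conditions on the symbol. For $\zeta \in \C^n$ put $\p_\zeta = \sum_j \zeta_j \p^j$, where $\p^j = \p / \p \xi_j$. A \emph{subsystem} is a nonzero space $W$ of complex row vectors such that the rows $wA(\xi)$, for all $w \in W$ and all $\xi$, span a space of dimension $\dim W$. In the form~\eqref{Enormal} this means that $WA(\xi) \subset W$. We say that a determined symbol is
\begin{itemize}
\item \emph{nondegenerate} if there is no subsystem $W$ with $W \p_\zeta A = 0$ for some $\zeta \ne 0$;
\item \emph{strongly nondegenerate} if there is no nonconstant complex factor $p_1$ of $p$ with $\p_\zeta p_1 = 0$ for some $\zeta \ne 0$.
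\end{itemize}
The second condition implies the first, since the determinant of $A$ on a subsystem divides $p$. It also excludes linear factors of $p$, and so forces $n \ge 3$. By compactness of Grassmannians and projective spaces, both conditions persist near a point where they hold. The same is true of the absence of linear factors and of the irreducibility of $p$.

If $A = q(\xi) I$ with $q$ a nondegenerate quadratic form, then $A$ is nondegenerate for $n \ge 2$ and strongly nondegenerate for $n \ge 3$. A much larger class is provided by ellipticity.

\begin{lemma}
If $n \ge 3$ and $p(\xi) \ne 0$ for all real $\xi \ne 0$, then $A$ is strongly nondegenerate. If $n = 2$ and $A(\xi) + A(\xi)^\top$ is positive definite for all real $\xi \ne 0$, then $A$ is nondegenerate.
\end{lemma}
\begin{proof}
In the first case suppose that $\p_\zeta p_1 = 0$, where $\zeta = \alpha + i\beta \ne 0$. Then $p_1(\zeta) = p_1(0) = 0$, so the real vectors $\alpha$, $\beta$ are independent. Choose a real $\xi$ outside their span. As $p_1(\beta) \ne 0$, the polynomial $s \mapsto p_1(\xi + s\beta)$ has a root $a + ib$. Subtracting $b\zeta$ from its argument gives $p_1(\xi + a\beta - b\alpha) = 0$, a contradiction.

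In the second case, if $w \ne 0$ and $w \p_\zeta A = 0$ then $w A(\xi) \bar w^\top = c\lambda(\xi)^k$ for a complex linear form $\lambda$. On the real unit circle this function either vanishes somewhere or winds around the origin, so its real part cannot be positive throughout.
\end{proof}


\section{A connection for the multipliers}

In this section the symbol is nondegenerate. Put $\eps = (-1)^k$, let $\Sym$ be the space of real $m \times m$ matrices with $g^\top = \eps g$, and let
\[
d = \dim \Sym = \tfrac12 m (m + \eps) \, .
\]
Write $B(\xi)$ for the part of degree $k-1$ in the full symbol of $\ell$. The terms of order $k$ in~\eqref{Esymm} give $gA = \eps (gA)^\top$. Since $A(dt) = I$, this says that $g$ takes values in $\Sym$ and that $gA = A^\top g$. The terms of order $k-1$ then give $\sum_j D_j (g \, \p^j A) = gB + \eps (gB)^\top$. The matrices $\gamma_j = D_j g$ therefore satisfy
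\begin{equation}
\label{Egamma}
\begin{aligned}
\gamma_j A - A^\top \gamma_j & = (D_j A)^\top g - g \, D_j A \, , \qquad 1 \le j \le n \, , \\
\textstyle\sum_j \gamma_j \, \p^j A & = gB + \eps (gB)^\top - g \textstyle\sum_j D_j \p^j A \, .
\end{aligned}
\end{equation}
The left-hand sides define a linear map $\kappa$ on $\Sym^n$.

\begin{lemma}
The map $\kappa$ is injective.
\end{lemma}
\begin{proof}
Suppose that $\kappa(\gamma) = 0$ with $\gamma \ne 0$. Differentiating $\gamma_j A = A^\top \gamma_j$ with respect to $\xi_j$ and summing, we find that $\sum_j (\p^j A)^\top \gamma_j = 0$. Regard $V = \C^m$ as a module over the algebra generated by the coefficients of $A^\top$. The vectors $(\gamma_1 v, \ldots, \gamma_n v)$ form a nonzero submodule of $V^n$, and we choose a simple submodule $U$ of it. The projections $\pi_j : U \to V$ are module maps, not all zero, with $\sum_j (\p^j A)^\top \pi_j = 0$.

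The sum of their images is a direct sum of copies of $U$. Choose a summand $W \subset V$, with projection $\rho$, such that the maps $\rho\pi_j$ are not all zero. By Schur's lemma $\rho\pi_j = \zeta_j \phi$, where $\phi : U \to W$ is an isomorphism and $\zeta \ne 0$. Applying $\rho$ to the relation above gives $(\p_\zeta A)^\top W = 0$. Thus $W^\top$ is a subsystem of the excluded kind.
\end{proof}

We may now apply the smooth left inverse $(\kappa^\top \kappa)^{-1} \kappa^\top$ to~\eqref{Egamma}. This shows that every symmetrizer satisfies
\begin{equation}
\label{Ehor}
\nabla_j g = 0 \, , \qquad \nabla_j = D_j - \Theta_j \, ,
\end{equation}
where the $\Theta_j$ are endomorphisms of $\Sym$ depending on jets of order at most $k+1$.

\begin{lemma}
\label{Lorder}
If $\nabla_1 g = 0$ and $\Theta_1$ has order at most $r+1$, where $r \ge 0$, then $g$ has order at most $r$. In particular every symmetrizer has order at most $k$.
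\end{lemma}
\begin{proof}
Suppose that $g$ has order at most $s$, where $s > r$, and let $y_J$ be parametric with $|J| = s$. Differentiating $D_1 g = \Theta_1 g$ with respect to $y_{J + e_1}$ gives $\p g / \p y_J = 0$.
\end{proof}

Equation~\eqref{Ehor} involves only total derivatives. To control the remaining directions we use the contact forms $\omega_J = dy_J - \sum_i (D_i y_J) \, dx^i$ on $\E^\infty$, where $J_n < k$. We have $df = \sum_i D_i f \, dx^i + \dv f$, where $\dv f = \sum_J (\p f / \p y_J) \, \omega_J$. The $D_i$ act on contact forms as derivations commuting with $\dv$, and $D_a \omega_J = \omega_{J + e_a}$ for $a < n$. Below, a \emph{contact $s$-form} is a combination of $s$-fold products of the $\omega_J$.

\begin{lemma}
\label{Lcontact}
Consider contact forms with values in a finite-dimensional vector space, and operators $\nabla_i$ which differ from $D_i$ by matrices of functions.
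\begin{enumerate}
\item[(a)] $\nabla_1$ is injective on contact $1$-forms and contact $2$-forms.
\item[(b)] Every contact $1$-form is uniquely $\nabla_1 \beta + \rho$, where $\rho$ involves only those $\omega_J$ with $J_1 = 0$.
\item[(c)] If $n \ge 3$, the $\nabla_i$ commute, and contact $1$-forms $\alpha_i$ satisfy $\nabla_i \alpha_j = \nabla_j \alpha_i$, then $\alpha_i = \nabla_i \beta$ for some contact $1$-form $\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Represent $\omega_J$ by $\xi_1^{J_1} \cdots \xi_{n-1}^{J_{n-1}} \omega_{J_n e_n}$, so that contact $1$-forms become vector-valued polynomials in $\xi_1, \ldots, \xi_{n-1}$. For $a < n$ the operator $\nabla_a$ multiplies the part of highest degree by $\xi_a$. Similarly, contact $2$-forms are polynomials in two sets of variables, and $\nabla_1$ multiplies the part of highest degree by $\xi_1 + \eta_1$. This proves~(a) and the uniqueness in~(b). Existence in~(b) follows by using $f \omega_{J + e_1} = \nabla_1 (f \omega_J) - (\nabla_1 f) \omega_J$ repeatedly.

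For~(c), let $a_1$, $a_2$ be the parts of $\alpha_1$, $\alpha_2$ in the highest degree occurring in either. Then $\xi_1 a_2 = \xi_2 a_1$, so $a_1 = \xi_1 b$ and $a_2 = \xi_2 b$ for some $b$. Replacing $\alpha_i$ by $\alpha_i - \nabla_i b$ lowers that degree, and by induction we find $\beta$ with $\alpha_1 = \nabla_1 \beta$. Now $\nabla_1 (\alpha_j - \nabla_j \beta) = 0$ for every $j$, and (a) applies.
\end{proof}

On endomorphism-valued forms we let $\nabla_j = D_j - [\Theta_j, \, \cdot \,]$, and we use~(b) to write $\dv \Theta_1 = \nabla_1 \Xi + \rho$. If $\nabla_1 g = 0$ then $\nabla_1 (\dv g) = (\dv \Theta_1) g$, so that $\nabla_1 (\dv g - \Xi g) = \rho g$. The uniqueness in~(b) gives $\dv g = \Xi g$. Hence~\eqref{Ehor} is equivalent to
\begin{equation}
\label{Efull}
dg = \Omega g \, , \qquad \Omega = \textstyle\sum_j \Theta_j \, dx^j + \Xi \, ,
\end{equation}
and $\Omega$ is an ordinary connection form on a finite-dimensional manifold $\E^r$.

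The Helmholtz conditions have now become algebraic. Indeed, the coefficients of $\ell_{g\Delta} - \ell_{g\Delta}^*$ belong to $\Ring$, and the coefficient of each monomial in the $\Delta_K$ is linear in $g$ and its partial derivatives. Eliminating those derivatives by~\eqref{Efull} leaves finitely many linear forms in $g$. Let $\hat C$ consist of these forms and the components of $(d\Omega - \Omega \wedge \Omega) g$, and increase $r$ so that they are all defined on $\E^r$. By Lemma~\ref{Lorder}, the multipliers are exactly the solutions of~\eqref{Efull} annihilated by $\hat C$.

Such a system is handled by a classical argument, also used in~\cite{Bie09}, which we shall need twice. Suppose given covariant derivatives $\nabla_i$, along commuting vector fields, on the trivial bundle with fibre $\Sym$ over $\E^r$ or $\E^\infty$. Suppose also given a finite set $C$ of linear forms on this bundle which includes the components of the curvature operators $[\nabla_i, \nabla_j]$. Let $\K_s(z)$ be the common kernel at $z$ of the members of $C$ and their covariant derivatives of order at most $s$, and put $\K = \K_d$. We call $z$ \emph{regular} if the dimensions of $\K_0, \ldots, \K_d$ are constant near $z$.

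\begin{lemma}
\label{Lstab}
The regular points form a dense open set. Near each of them $\K$ is a sub-bundle, preserved by the $\nabla_i$, on which the curvature vanishes. Every parallel section annihilated by $C$ takes its values in $\K$.
\end{lemma}
\begin{proof}
Each $\dim \K_s$ is an upper semicontinuous function of finitely many coordinates with finitely many values, so it is locally constant on a dense open set. Near a regular point either $\K_d = 0$, or $\K_s = \K_{s+1}$ for some $s < d$. In the latter case, by constancy of rank, the forms defining $\K_s$ generate its annihilator over the smooth functions, and their covariant derivatives belong to that annihilator. So $\K_s$ is preserved by the $\nabla_i$ and equals $\K$. The remaining assertions are immediate from the definitions.
\end{proof}

Let $\hat\K$ be the family of spaces obtained in this way from $\Omega$ and $\hat C$, using the coordinate vector fields on $\E^r$. It is computed from $F$ by differentiation and linear algebra. Applying the Frobenius theorem to the flat bundle $\hat\K$ completes the proof of our first result.

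\begin{theorem}
\label{Tconn}
Consider a system of $m$ equations of order $k$ in $n \ge 2$ independent variables, with nondegenerate symbol at $z_0$. Near $z_0$ its multipliers are the solutions of $dg = \Omega g$ annihilated by $\hat C$. Each is determined by its value at one point, so they form a vector space of dimension at most $\tfrac12 m (m + (-1)^k)$. At every regular point $z \in \E^r$, evaluation is an isomorphism from the germs of multipliers onto $\hat\K(z)$. The system is therefore variational near the projection of $z$ if and only if $\hat\K(z)$ contains an invertible matrix. \qed
\end{theorem}


\section{The linearized approach}

The forms $\hat C$ contain the analogue of condition~\eqref{Efourth}, and $\Omega$ involves derivatives transverse to the solutions. We now show that for a strongly nondegenerate symbol neither is needed.

\begin{theorem}
\label{Tauto}
Suppose that $\det A$ has no linear factor over $\C$. Then $g\Delta$ is variational for every symmetrizer $g$. In particular, if the symbol is strongly nondegenerate then the symmetrizers are exactly the multipliers.
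\end{theorem}
\begin{proof}
Regard $g$ as a parametric matrix, and put $E = g\Delta$ and $H = \ell_E - \ell_E^*$. The coefficients of $H$ lie in $\Ring$, and by~\eqref{Esymm} they lie in $\I$. We must prove that $H = 0$.

We first bound the number of $t$-derivatives in $H$. Give parametric functions the weight $0$, give $\Delta_K$ the weight $K_n + 1$, and give $D_J$ the weight $J_n$. By~\eqref{EDt}, applying $D_t$ to an element of $\Ring$ raises its weight by at most one, and applying $D_a$ with $a < n$ does not raise it. Taking adjoints therefore does not raise the weight of an operator. Now
\[
\ell_E \, w = g \, \ell_\Delta w + \sum_{J_n < k} \sum_\nu w^\nu_J \, \pd{g}{y^\nu_J} \, \Delta
\]
has weight at most $k$, and so the same is true of $H$.

Suppose that $H \ne 0$. Let $\sum_J H^J D_J$ be its nonzero homogeneous part of lowest degree $e \ge 1$ in the $\Delta_K$, and define trilinear forms
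\[
N^{JK}(u,v,w) = \sum_\rho \Bigl( u^\top \pd{H^J}{\Delta^\rho_K} \, v \Bigr) w^\rho .
\]
They are not all zero, their coefficients are homogeneous of degree $e-1$ in the $\Delta_K$, and the weight bound shows that
\begin{equation}
\label{Eweight}
N^{JK} \ne 0 \quad \Longrightarrow \quad J_n + K_n \le k-1 \, .
\end{equation}

We next use an identity satisfied by every operator of the form $\ell_E - \ell_E^*$. Let $u$, $v$, $w$ be columns of arbitrary functions of $x$, let $X_w = \sum_J w_J \, \p / \p y_J$, and let $X_w H$ be obtained by applying $X_w$ to the coefficients of $H$. The derivations $X_u$, $X_v$, $X_w$ commute with each other and with total derivatives. Modulo total divergences we have $u^\top H v = u^\top X_v E - v^\top X_u E$, and hence
\[
u^\top (X_w H) v = u^\top X_w X_v E - v^\top X_w X_u E \, .
\]
The cyclic sum of the right-hand side vanishes, so
\[
T = u^\top (X_w H) v + v^\top (X_u H) w + w^\top (X_v H) u
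\]
is a total divergence. If we remove all derivatives from $u$ by integration by parts, every coefficient of the resulting expression is therefore zero.

We carry out this calculation modulo $\I^e$, which is preserved by total derivatives. The derivation $X_w$ takes parametric functions to parametric functions, and $X_w \Delta_K = D_K \ell_\Delta w$. Thus
\[
u^\top (X_w H) v \equiv \sum_{J,K} N^{JK} (u, v_J, D_K \ell_\Delta w) \pmod{\I^e} \, .
\]
Let $s$ be the largest value of $|J| + |K|$ for which $N^{JK} \ne 0$, and put $N(\eta, \theta) = \sum_{|J| + |K| = s} N^{JK} \eta^J \theta^K$. Represent derivatives of $u$, $v$, $w$ by covectors $\xi$, $\eta$, $\theta$. On the terms containing $s+k$ derivatives, which is the greatest number present, integration by parts replaces $\xi$ by $-\eta - \theta$. Consequently, when $\xi + \eta + \theta = 0$,
\begin{multline*}
N(\eta, \theta) \bigl( u, v, A(\theta) w \bigr) + N(\theta, \xi) \bigl( v, w, A(\xi) u \bigr) \\
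+ N(\xi, \eta) \bigl( w, u, A(\eta) v \bigr) \equiv 0 \pmod{\I^e} \, ,
\end{multline*}
where $u$, $v$, $w$ now denote vectors. The left-hand side is homogeneous of degree $e-1$ in the $\Delta_K$, because $A$ is parametric, so it vanishes identically. By~\eqref{Eweight}, $N(\eta, -\xi - \eta)$ has degree less than $k$ in $(\xi_n, \eta_n)$. Lemma~A in the Appendix, applied at each point, gives $N = 0$. This contradicts the choice of $s$, and so $H = 0$.

The last assertion follows from Lemma~\ref{Lorder}.
\end{proof}

To dispense with the transverse derivatives we need the following fact.

\begin{lemma}
\label{Lflat}
Let $n \ge 3$, and let $\Theta_1, \ldots, \Theta_n$ be any square matrices of functions on an open subset of $\E^\infty$ such that the operators $D_j - \Theta_j$ commute. Then near each point there is an invertible matrix $G$, of finite order, with $D_j G = \Theta_j G$.
\end{lemma}
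\begin{proof}
The hypothesis is that $D_i \Theta_j - D_j \Theta_i - [\Theta_i, \Theta_j] = 0$. Applying $\dv$ gives $\nabla_i (\dv \Theta_j) = \nabla_j (\dv \Theta_i)$, where $\nabla_j = D_j - [\Theta_j, \, \cdot \,]$. By Lemma~\ref{Lcontact}(c) there is a contact $1$-form $\Xi$ with $\nabla_j \Xi = \dv \Theta_j$ for all $j$. Put $\Omega = \sum_j \Theta_j \, dx^j + \Xi$. The horizontal part of $d\Omega - \Omega \wedge \Omega$ vanishes by hypothesis, and its mixed part is $\sum_j dx^j \wedge (\nabla_j \Xi - \dv \Theta_j) = 0$. What remains is the contact $2$-form $\Psi = \dv \Xi - \Xi \wedge \Xi$. The Bianchi identity gives $\nabla_1 \Psi = 0$, so $\Psi = 0$ by Lemma~\ref{Lcontact}(a). Thus $\Omega$ is a flat connection on a finite-dimensional manifold, and we take for $G$ an invertible solution of $dG = \Omega G$.
\end{proof}

Return to the operators $\nabla_j$ of~\eqref{Ehor}. Using that equation to eliminate the total derivatives of $g$ from~\eqref{Esymm} leaves finitely many linear forms in $g$. Let $C$ consist of these and the components of the $[\nabla_i, \nabla_j]$. The symmetrizers are then exactly the solutions of~\eqref{Ehor} annihilated by $C$. Lemma~\ref{Lstab} provides spaces $\K(z)$ and a dense open set of \emph{regular formal solutions} $z \in \E^\infty$. Only total derivatives enter the calculation of $\K(z)$, which depends on the jet of $z$ of order $2k + d + 1$.

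A formal solution $z$, based at $x_0 \in X$, assigns to each function $f$ on $\E^\infty$ the power series $f^z = \sum_J (D_J f)(z) \, (x - x_0)^J / J!$. This assignment is a ring homomorphism which converts $D_j$ into $\p / \p x^j$. It converts $\ell$ into the linearization $\ell^z$ of the system along $z$. A \emph{formal multiplier} of the linear system $\ell^z v = 0$ is a matrix $\hat g$ of power series for which $\hat g \ell^z$ is self-adjoint.

\begin{theorem}
\label{Tmain}
Consider a system with strongly nondegenerate symbol, for instance any elliptic system in $n \ge 3$ independent variables. Let $z$ be a regular formal solution, with $k$-jet $z_0$. Then expansion along $z$ and evaluation at $x_0$ are isomorphisms
\[
\{ \text{germs of multipliers at } z_0 \} \longrightarrow \{ \text{formal multipliers of } \ell^z \} \longrightarrow \K(z) \, .
\]
In particular the following are equivalent:
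\begin{enumerate}
\item[(i)] the nonlinear system is variational near $z_0$;
\item[(ii)] its linearization along $z$ has an invertible formal multiplier;
\item[(iii)] $\K(z)$ contains an invertible matrix.
\end{enumerate}
\end{theorem}
\begin{proof}
The expansion of a multiplier is a formal multiplier, by~\eqref{Esymm}. The derivation of~\eqref{Ehor} applies equally to power series, so any formal multiplier satisfies $\p \hat g / \p x^j = \Theta_j^z \hat g$ and is annihilated by the expansions of the members of $C$. It is therefore determined by $\hat g(x_0)$, and repeated differentiation shows that $\hat g(x_0) \in \K(z)$. So the second map is well defined and injective. The composite is injective by Theorem~\ref{Tconn}.

It remains to show that the composite is surjective. By Lemma~\ref{Lstab} the $\nabla_j$ restrict to commuting operators on the bundle $\K$ near $z$. Applying Lemma~\ref{Lflat} in a local frame of $\K$, we obtain a frame of sections satisfying~\eqref{Ehor}. They are annihilated by $C$, so they are symmetrizers, and by Theorem~\ref{Tauto} they are multipliers. Their values at $z$ span $\K(z)$.
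\end{proof}

Theorem~\ref{Tauto} also shows how two Lagrangians for one system are related. For ODEs the eigenvalues of the ratio of two multipliers are first integrals, and are often nonconstant~\cite{Hen82}. Here the situation is rigid.

\begin{cor}
Let the symbol be strongly nondegenerate, and let $g_0$, $g$ be multipliers with Lagrangians $L_0$, $L$, where $g_0$ is invertible. Then the eigenvalues of $a = g_0^{-1} g$ are constant, and $g_0 f(a)$ is a multiplier for every real polynomial $f$. If $g_0$ is positive definite, and $c_1, \ldots, c_s$ are the distinct eigenvalues, then up to null Lagrangians
\[
L_0 = L_1 + \cdots + L_s \, , \qquad L = c_1 L_1 + \cdots + c_s L_s \, ,
\]
where $L_\alpha$ has a multiplier whose rank is the multiplicity of $c_\alpha$.
\end{cor}
\begin{proof}
Put $\ell_0 = g_0 \ell$, a self-adjoint operator. We have $g = a^\top g_0$, so~\eqref{Esymm} reads $a^\top \ell_0 = \ell_0 a$. The same relation then holds for $f(a)$. Hence $f(a)^\top g_0 = g_0 f(a)$ is a symmetrizer, and so a multiplier. If $f$ is the minimal polynomial of $a$ at one point, this multiplier vanishes there and therefore everywhere, so the eigenvalues are constant. When $g_0$ is positive definite, $a$ is diagonalizable with real eigenvalues and its spectral projectors $\Pi_\alpha$ are polynomials in $a$. Take for $L_\alpha$ a Lagrangian of $g_0 \Pi_\alpha \Delta$.
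\end{proof}


\section{Differential operators as multipliers}

A wider form of the inverse problem asks for a Lagrangian, of any order, whose Euler--Lagrange equations and the given equations are differential consequences of one another. For an irreducible characteristic polynomial this reduces to the problem just solved.

\begin{theorem}
\label{Top}
Suppose that at $z_0$ the symbol is strongly nondegenerate and $\det A$ is irreducible over $\C$. Suppose that, near some formal solution lying over $z_0$, there are a variational expression $E$ of any order and matrices $P$, $Q$ of total differential operators with $E = P\Delta$ and $\Delta = QE$. Then the system has an invertible multiplier near $z_0$, unique up to a constant factor.
\end{theorem}
\begin{proof}
Linearizing and restricting to $\E^\infty$ gives $P\ell = \ell^* P^*$ and $QP\ell = \ell$. As $\ell$ is monic in $D_t$ we have $QP = 1$. Hence $P^* Q^* = 1$ and $\ell Q^* = Q \ell^*$. Division gives
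\[
P^* = S + R\ell \, , \qquad Q^* = S' + R' \ell^* ,
\]
where $S$ and $S'$ have degree less than $k$ in $D_t$. It follows that
\begin{equation}
\label{ESS}
\begin{gathered}
\ell^* S = (P - \ell^* R) \ell \, , \qquad \ell S' = (Q - \ell R') \ell^* , \\
SS' = 1 - (RQ + SR') \ell^* .
\end{gathered}
\end{equation}

Suppose that $S$ has positive order, and restrict to an open set where its principal symbol $\sigma$ is nonzero. By the last equation $S'$ does not vanish identically on this set. Let $\sigma'$ be its principal symbol there, and fix a point where $\sigma' \ne 0$. Since $\det A \ne 0$, composition with $\ell$ or $\ell^*$ raises orders by exactly $k$. So~\eqref{ESS} shows that $A^\top \sigma$ is a left multiple of $A$, and that $A\sigma'$ and $\sigma\sigma'$ are left multiples of $A^\top$.

Let $Z = \{ p = 0 \} \subset \C^n$. At a point of $Z$ where $dp \ne 0$ the kernels of $A$ and $A^\top$ are lines. The matrices $\sigma$ and $\sigma'$ map these lines to one another, and $\sigma\sigma'$ vanishes on $\ker A^\top$. One of the two maps is therefore zero, so that $\sigma \adj A$ or $\sigma' \adj A^\top$ vanishes at that point. As $p$ is irreducible, one of these matrices vanishes on all of $Z$ and is divisible by $p$. But then $\sigma$ is a left multiple of $A$, or $\sigma'$ is a left multiple of $A^\top$. This is impossible for a nonzero matrix of degree less than $k$ in $\xi_n$.

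Thus $S = g^\top$ for a matrix of functions $g$. Comparing degrees in $D_t$ in the last equation of~\eqref{ESS} gives $g^\top S' = 1$, so $g$ is invertible. The identity $P\ell = \ell^* P^*$ becomes
\[
g\ell - \ell^* g^\top = \ell^* (R - R^*) \ell \, .
\]
The left-hand side has degree at most $k$ in $D_t$, and the right-hand side has degree at least $2k$ unless it vanishes. So $g$ is a symmetrizer, and by Theorem~\ref{Tauto} it is a multiplier.

Finally, as $p$ is irreducible, the matrices $A(\xi)$ have no common proper invariant subspace. By Schur's lemma the solutions of $gA = A^\top g$ at a point are all proportional, and uniqueness follows from Theorem~\ref{Tconn}.
\end{proof}


\section{Examples}

Our first example is the class of second order systems with symbol $q^{ij} \xi_i \xi_j I$, where $(q^{ij})$ is nondegenerate and may depend on the second jet. We now sum over repeated indices. Writing $B(\xi) = B^j \xi_j$, there are unique matrices $\Gamma_i$ and $\Phi$ on $\E^\infty$ such that
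\[
\ell = (D_i + \Gamma_i) \, q^{ij} \, (D_j + \Gamma_j) + \Phi \, , \qquad 2 q^{ij} \Gamma_i = B^j - D_i q^{ij} \, .
\]
The terms of orders two and one in~\eqref{Esymm} give the first two of the conditions
\begin{equation}
\label{Escalar}
g = g^\top , \qquad D_i g = g \Gamma_i + \Gamma_i^\top g \, , \qquad g \Phi = \Phi^\top g \, .
\end{equation}
When these two hold, $g(\ell - \Phi) = -(D_i + \Gamma_i)^* g q^{ij} (D_j + \Gamma_j)$ is self-adjoint, and what remains is the third. Conditions~\eqref{Escalar} are the exact counterparts of~\eqref{Ethree}. Put $R_{ij} = [D_i + \Gamma_i, D_j + \Gamma_j]$, and differentiate matrices covariantly by commutation with $D_i + \Gamma_i$. Theorems~\ref{Tauto} and~\ref{Tmain} then take the following form.

\begin{prop}
For such a system with $n \ge 3$, conditions~\eqref{Escalar} characterize the multipliers. The system is variational near the $2$-jet of a regular formal solution $z$ if and only if there is a nondegenerate symmetric form for which, at $z$, the covariant derivatives of $\Phi$ of orders $0, \ldots, \tfrac12 m(m+1)$ are self-adjoint and those of the $R_{ij}$ are skew-adjoint. If $m = 1$, the equation is variational near a point of $\E$ if and only if $D_i \Gamma_j = D_j \Gamma_i$ on the formal solutions over a neighbourhood of that point. \qed
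\end{prop}

The last statement is a criterion of the kind found in~\cite{AnDu84}, now valid for fully nonlinear equations. As a check, take the harmonic map equations, multiplied by the volume density of the source, but with an arbitrary symmetric connection $\Gamma^\rho_{\sigma\nu}$ on the target. Then $(\Gamma_i)^\rho_\nu = \Gamma^\rho_{\sigma\nu} y^\sigma_i$. Up to sign and that density, $\Phi$ is the metric trace of the Jacobi curvature computed in~\cite{SRP}. By Lemma~\ref{Lorder} a multiplier depends only on $(x,y)$, and~\eqref{Escalar} then says that it is a parallel symmetric form on the target. So the system is variational exactly when the connection is a Levi-Civita connection, in agreement with~\cite{Bie09,Hen84}. The linearization along a constant map is always variational, which shows that regularity cannot be omitted from Theorem~\ref{Tmain}.

Our second example shows that Theorem~\ref{Tmain} fails for nondegenerate symbols when $n = 2$. With independent variables $x$, $y$, take
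\[
u_{xy} = 0 \, , \qquad v_{xy} = 0 \, , \qquad w_{xy} + u_x v_y - u_y v_x = 0 \, ,
\]
which is the Heisenberg case of a family considered in~\cite{Bie09}. Along any solution, actual or formal, we may choose $\tilde u$ with $\tilde u_x = -u_x$ and $\tilde u_y = u_y$, and similarly $\tilde v$. Let $G$ be the matrix of the map $(U,V,W) \mapsto (U, V, W + \tilde v U - \tilde u V)$. Direct calculation gives $G \ell = \p_x \p_y \circ G$, so that $G^\top G \ell$ is self-adjoint. Every linearization is therefore variational, with a positive definite multiplier.

The nonlinear system is nevertheless not variational. If $E_{\rho\sigma}$ are the matrix units then
\[
\Gamma_x = u_x E_{32} - v_x E_{31} \, , \qquad \Gamma_y = -u_y E_{32} + v_y E_{31} \, .
\]
A multiplier has order zero by Lemma~\ref{Lorder}. Comparing the coefficients of $u_x$ and $u_y$ in~\eqref{Escalar}, we find that $\p g / \p u$ equals both $g E_{32} + E_{32}^\top g$ and its negative. Hence the third row of $g$ vanishes.

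Our last example shows that the conditions on the symbol cannot be dropped from Theorems~\ref{Tconn} and~\ref{Tauto}. For the system $y_{tt} = 0$, with any $n$ and with $m \ge 2$, the characteristic polynomial is a power of a linear form. Every symmetric matrix $g(y_t)$ is a symmetrizer, but it is a multiplier only if it satisfies~\eqref{Efourth}, and the Hessians of all functions of $y_t$ form an infinite-dimensional space of multipliers. Both features of the ODE problem thus reappear when an ODE is present in the symbol.


\section*{Appendix: a calculation with symbols}

We prove the algebraic fact used in Theorem~\ref{Tauto}. The idea, as in~\cite{Ges97}, is that the sum of two general characteristic covectors is not characteristic.

\begin{lemmaA}
Let $A(\xi)$ be an $m \times m$ matrix of homogeneous polynomials of degree $k$, with $A(dt) = I$, such that $p = \det A$ has no linear factor over $\C$. Let $N_1$, $N_2$, $N_3$ be trilinear forms on $\C^m$ with coefficients in $\C[\xi, \eta]$, satisfying
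\[
N_1 \bigl( A(\xi) u, v, w \bigr) + N_2 \bigl( u, A(\eta) v, w \bigr) + N_3 \bigl( u, v, A(-\xi - \eta) w \bigr) = 0 \, .
\]
If $N_3$ has degree less than $k$ in each of $\xi_n$ and $\eta_n$, then $N_3 = 0$.
\end{lemmaA}
\begin{proof}
Write $\xi = (\xi', \xi_n)$ and $\eta = (\eta', \eta_n)$. Let $\mathcal M$ be the quotient of the $\C[\xi, \eta]$-module of all such trilinear forms by those of the shapes $N(A(\xi) u, v, w)$ and $N(u, A(\eta) v, w)$. Since $A(\xi)$ is monic of degree $k$ in $\xi_n$, division in the first and second arguments identifies $\mathcal M$ with the space of forms of degree less than $k$ in each of $\xi_n$ and $\eta_n$. In particular $\mathcal M$ is free of finite rank over $\C[\xi', \eta']$, and it is enough to show that $N_3$ is zero in $\mathcal M$.

The polynomials $p(\xi)$ and $p(\eta)$ annihilate $\mathcal M$. Replacing $w$ by $\adj A(-\xi - \eta) \, w$ in the hypothesis shows that $p(\xi + \eta) N_3 = 0$ in $\mathcal M$. So it suffices to prove that multiplication by $p(\xi + \eta)$, as an endomorphism of this free module, has a determinant which is not identically zero.

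For fixed $(\xi', \eta')$, multiplication by $\xi_n$ and by $\eta_n$ are commuting operators whose joint eigenvalues satisfy $p(\xi) = p(\eta) = 0$. The eigenvalues of our endomorphism are the corresponding values of $p(\xi + \eta)$. Put $Z = \{ p = 0 \} \subset \C^n$. If the determinant vanished identically, the algebraic set
\[
\{ (\xi, \eta) \in Z \times Z : \xi + \eta \in Z \}
\]
would project onto the space $\C^{2n-2}$ of pairs $(\xi', \eta')$. It would then have the same dimension as $Z \times Z$, and would contain $Z_1 \times Z_2$ for some irreducible components $Z_1$, $Z_2$ of $Z$. The closure of $Z_1 + Z_2$ would be an irreducible subset of $Z$ containing both $Z_1$ and $Z_2$, since these are cones, and so would equal each of them. Thus $Z_1$ would be a cone of dimension $n-1$ closed under addition, that is, a hyperplane. This contradicts the hypothesis on $p$.
\end{proof}


\end{document}
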